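\documentclass{amsart}
\usepackage{amsthm, amssymb, amsfonts}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{even}}
\newcommand{\od}{\mathrm{odd}}
\newcommand{\ot}{\otimes}
\newcommand{\dt}{\delta}
\newcommand{\ld}{\lambda}

\numberwithin{equation}{section}

\begin{document}

\title[Facets of tensor powers]{The number of facets of tensor powers of a polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the order of the logarithm of the number of facets of the $n$-th tensor power of an arbitrary convex polytope $P$. Unless $P$ is a simplex, there are $2^{\Theta(nD^n)}$ facets, where $D-1$ is the largest dimension of a face of $P$ which is not a join. As an application, we obtain the corresponding estimate for the number of tight Bell inequalities and the number of extremal no-signaling boxes for $n$ parties, with any fixed numbers of measurements and outcomes.
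\end{abstract}

\maketitle

\section{Introduction}\label{Sec1}

The $n$-th \textit{tensor power} of a convex polytope $P$ is the polytope
$$
P^{\ot n} = \mathrm{conv} \{ (1,a_1) \ot \cdots \ot (1,a_n) : a_1, \ldots, a_n \in P \}
$$
of dimension $(\dim P+1)^n-1$. Its vertices are the products of vertices of $P$. Its facets correspond to the extreme rays of the cone of nonnegative multi-affine functions on $P^n$, and much less is known about them. If $P$ is a simplex, then so is $P^{\ot n}$. Otherwise, $P^{\ot 2}$ already has facets which are not products of facets; see Aubrun, Lami, Palazuelos and Pl\'avala \cite{ALPP21}. The faces of tensor products were studied by Bogart, Contois and Gubeladze \cite{BCG13} and by van Dobben de Bruyn \cite{Dob20}. We write $f(P)$ for the number of facets of $P$, and ask how $f(P^{\ot n})$ grows with $n$.

The best known instance comes from quantum information theory. Suppose that each of $n$ parties chooses one of $\mu \ge 2$ measurements, each with $\kappa \ge 2$ outcomes. A \textit{box} is a family of probability distributions $p(\cdot | x)$ on $[\kappa]^n$ indexed by $x \in [\mu]^n$, where $[\mu] = \{1, \ldots, \mu\}$. The \textit{local polytope} $\cL_n$ is the convex hull of the boxes in which the outcome of each party is a function of its own measurement. Its facets are the \textit{tight Bell inequalities}. The \textit{no-signaling polytope} $\cN_n$ consists of the boxes such that $\sum_{a_i} p(a|x)$ does not depend on $x_i$, for each $i$. Its vertices are the \textit{extremal no-signaling boxes}. Describing the facets of $\cL_n$ is the first problem in the list of Kr\"uger and Werner \cite{KW05}. Werner and Wolf \cite[Section 8.2]{WW01b} pointed out that even their number is unknown, and discussed the general upper bounds.

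Most of the earlier work concerns the case $\mu=\kappa=2$, in which $\cL_n$ is the $n$-th tensor power of a square and has dimension $3^n-1$. It has $24$ facets for $n=2$ \cite{Fin82} and $53856$ facets for $n=3$ \cite{PS01, Sli03}. Pironio, Bancal and Scarani \cite{PBS11} found that $\cN_3$ has $53856$ vertices, and Fritz \cite{Fri12} explained the coincidence by proving that $\cL_n$ and $\cN_n$ are dual for every $n$. Werner and Wolf \cite{WW01a} and \.Zukowski and Brukner \cite{ZB02} determined the $2^{2^n}$ inequalities which describe the $n$-party correlators alone. Dually, the sign patterns of these correlators define $2^{2^n}$ disjoint nonempty faces of $\cN_n$, so
$$
2^{2^n} \le f(\cL_n) \le \binom{4^n}{3^n-1} = 2^{\Theta(n3^n)}.
$$
We are not aware of a published lower bound of the form $2^{c3^n}$.

We show that the upper bound has the correct order in the exponent, and that the same is true for all polytopes once joins are taken into account. Recall that a polytope is a \textit{join} if it is the convex hull of two nonempty polytopes lying in skew affine subspaces. All logarithms are to base $2$.

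\begin{thm} \label{thm: main_intro}
(Theorem \ref{thm: main}) Let $P$ be a polytope which is not a simplex, and let $D-1$ be the largest dimension of a face of $P$ (possibly $P$ itself) which is not a join. Then there are constants $c_1, c_2>0$ such that for every $n \ge 1$,
$$
c_1 nD^n \le \log f(P^{\ot n}) \le c_2 nD^n.
$$
\end{thm}

\begin{cor} \label{cor: Bell_intro}
(Theorem \ref{thm: Bell}) Fix $\mu, \kappa \ge 2$ and let $D = \mu(\kappa-1)+1$. Then the number of tight Bell inequalities and the number of extremal no-signaling boxes for $n$ parties are both $2^{\Theta(nD^n)}$.
\end{cor}

Theorem \ref{thm: main_intro} needs no symmetry or rationality assumption on $P$. The two statements of Corollary \ref{cor: Bell_intro} are different when $(\mu,\kappa) \neq (2,2)$, because the duality fails in that case \cite{Fri12}. Our constant $c_1$ is very small, and we do not know whether $\log f(P^{\ot n})/(nD^n)$ converges.

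In terms of its dimension $d$, the $0/1$-polytope $\cL_n$ has $d^{O(1)}$ vertices and $d^{\Theta(d)}$ facets. B\'ar\'any and P\'or \cite{BP01} first showed that some $0/1$-polytopes have $d^{\Theta(d)}$ facets, and the maximum is $d^{(1+o(1))d}$ by a recent result of Castillo and Ferroni \cite{CF26}. Thus the local polytopes are extremal among $0/1$-polytopes, up to a constant factor in the exponent.

The upper bound in Theorem \ref{thm: main_intro} is elementary. For the lower bound, we may assume that $P$ is not a join. Let $L$ be the cone over $P$. For a cone $M$, let $\tau(M)$ be the largest number of vertices of an order interval $[0,q] = M^* \cap (q-M^*)$, where $q$ is an interior point of the dual cone $M^*$. The theorem follows from two estimates:
\begin{equation} \label{eq: intervals}
\log \tau(L^{\ot m}) \ge c\, m D^m \quad \text{for all sufficiently large } m
\end{equation}
and
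\begin{equation} \label{eq: reduction}
\log f(L^{\ot (m+k+C)}) \ge 2^{1-D} D^k \log \tau(L^{\ot m}) \quad \text{for all } m \ge 1 \text{ and } k \ge Cm,
\end{equation}
where $c>0$ and the positive integer $C$ depend only on $P$. For \eqref{eq: intervals}, we cut $L^{\ot m}$ along faces so that a constant proportion of its dimension lies in cones over polygons with exponentially many vertices. For \eqref{eq: reduction}, we use the additional $k$ factors in two ways at once: they fix a suitable endpoint $q$, and they hold $2^{1-D}D^k$ independent points of $[0,q]$.

Section \ref{Sec2} collects the facts on cones which we need. We prove \eqref{eq: intervals} in Section \ref{Sec3} and \eqref{eq: reduction} in Sections \ref{Sec4} and \ref{Sec5}. (Section \ref{Sec3} uses Corollary \ref{cor: universal}, whose proof depends only on Section \ref{Sec2}.) Theorem \ref{thm: main_intro} is deduced in Section \ref{Sec6}, and Section \ref{Sec7} treats the Bell scenarios.

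\section{Minors of cones and their description by zero patterns} \label{Sec2}

By a \textit{cone} we mean a finitely generated convex cone which contains no line. Duals and interiors are always taken with respect to the linear span of the cone. The number $f(L)$ of facets of a cone $L$ equals the number of extreme rays of $L^*$. The cone $L \ot L'$ is generated by the vectors $v \ot v'$ with $v \in L$ and $v' \in L'$. If $L$ is the cone over $P$, then $L^{\ot n}$ is the cone over $P^{\ot n}$, and $P$ is a join if and only if $L$ is a direct sum of two nonzero cones.

For a face $F$ of $L$, let $L/F$ be the image of $L$ modulo the span of $F$. A \textit{minor} of $L$ is a cone isomorphic to $F_2/F_1$, where $F_1 \subseteq F_2$ are faces of $L$. A minor of a minor is a minor. The next two lemmas are standard; see \cite{Dob20} for more on the faces of tensor products.

\begin{lem} \label{lem: tensor face}
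If $F$ is a face of $L$, then $F \ot L'$ is a face of $L \ot L'$ and $(L \ot L')/(F \ot L') = (L/F) \ot L'$. In particular, a tensor product of minors is a minor of the tensor product.
\end{lem}

\begin{proof}
If $g \in L^*$ exposes $F$ and $u$ is an interior point of $(L')^*$, then $g \ot u$ exposes $F \ot L'$. The span of $F \ot L'$ is the tensor product of the spans of $F$ and $L'$, which gives the quotient.
\end{proof}

\begin{lem} \label{lem: lifting}
Let $M=F_2/F_1$ be a minor of $L$ and $\pi : F_2 \to M$ be the quotient map. If $\rho$ spans an extreme ray of $M^*$, then $\rho \circ \pi$ extends to a functional which spans an extreme ray of $L^*$. In particular, $f(M) \le f(L)$.
\end{lem}

\begin{proof}
Restriction maps the face $\{ x \in L^* : x|_{F_1}=0 \}$ of $L^*$ to $M^*$. This map is onto, since we can add to any linear extension a large multiple of a functional exposing $F_2$. Every extreme ray of a linear image of a cone is the image of an extreme ray.
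\end{proof}

We will often regard functionals as functions on a set of generators. A \textit{configuration} is a finite set $T$ together with nonzero vectors $(v_t)_{t \in T}$ which generate a cone $L_T$. Let $W_T \subseteq \bR^T$ be the space of functions $t \mapsto x(v_t)$, where $x$ is a linear functional, and let $K_T \cong L_T^*$ be the cone of nonnegative functions in $W_T$. The product $T \times T'$ is the configuration with vectors $v_t \ot v_{t'}$, so
$$
L_{T \times T'} = L_T \ot L_{T'} \quad\text{and}\quad W_{T \times T'} = W_T \ot W_{T'}.
$$
For $x \in W_{T \times T'}$ and $\eta \in T'$, we call $x(\cdot, \eta) \in W_T$ the \textit{slice} of $x$ at $\eta$.

A subset $Z \subseteq T$ is \textit{closed} if it is the zero set of some $g_Z \in K_T$. Products of closed sets are closed by Lemma \ref{lem: tensor face}. Adding a large multiple of $g_Z$ to a function proves the following.

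\begin{lem} \label{lem: closed}
Let $Z$ be closed and $x \in W_T$ be nonnegative on $Z$. Then $x$ agrees on $Z$ with an element of $K_T$, and $\{ t \in Z : x(t)=0 \}$ is closed. In particular, if the vectors $(v_t)_{t \in Z}$ are linearly independent, then every subset of $Z$ is closed.
\end{lem}

\begin{defn}
A \textit{pattern} in $T$ is a pair $(Z,Y)$ such that $Y \subseteq Z \subseteq T$ and $Z$ is closed. Its cone is
$$
K(Z,Y) := \{ x|_Z : x \in W_T, \ x \ge 0 \text{ on } Z, \ x=0 \text{ on } Y \}.
$$
\end{defn}

This is the dual of $F_2/F_1$, where $F_2$ is generated by $(v_t)_{t \in Z}$ and $F_1$ is the smallest face containing $(v_t)_{t \in Y}$. By Lemma \ref{lem: lifting}, every extreme ray of $K(Z,Y)$ is the restriction of an extreme ray of $K_T$.

Let $\Sq = \{0,1,2,3\}$ be the configuration of the vertices of a square in cyclic order, so that
$$
W_{\Sq} = \{ x \in \bR^{\Sq} : x(0)+x(2)=x(1)+x(3) \},
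$$
and let $S = L_{\Sq}$. Every three-dimensional cone with four extreme rays is isomorphic to $S$. In particular, $S^* \cong S$.

\begin{lem} \label{lem: square}
If $L$ is not simplicial, then $S$ is a minor of $L \ot L$.
\end{lem}

\begin{proof}
A non-simplicial minor of $L$ of least dimension is the cone over a polytope which is both simple and simplicial, but is not a simplex. Such a polytope is a polygon \cite[Exercise 0.1]{Zie95}. So we may assume that $L=L_A$, where $A=[p]$ is the vertex set of a polygon in cyclic order and $p \ge 4$.

Let $g, e \in K_A$ have zero sets $\{1\}$ and $\{1,2\}$, respectively. Let $Z = (A \times \{1,2\}) \cup (\{1\} \times A)$ be the zero set of $g \ot e$, and let $Y = \{ (3,1), (3,2), (1,3), (1,4) \}$. An element $x$ of $K(Z,Y)$ is given by the three functions $y_1 = x(\cdot,1)$, $y_2 = x(\cdot,2)$ and $z=x(1,\cdot)$ in $K_A$, which satisfy
$$
y_1(3)=y_2(3)=0, \quad z(3)=z(4)=0, \quad y_1(1)=z(1), \quad y_2(1)=z(2).
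$$
Every such triple occurs. Indeed, choose $e_1, e_2 \in W_A$ with $e_i(j) = \dt_{ij}$ for $i,j \in \{1,2\}$. Then $z-z(1)e_1-z(2)e_2$ is a multiple of $e$, so we can take $x = y_1 \ot e_1 + y_2 \ot e_2 + w \ot e$ for a suitable $w \in W_A$.

Let $r, r' \in K_A$ have zero sets $\{3,4\}$ and $\{2,3\}$, with $r(1)=r'(1)=1$. Then $z = \ld r$ and $y_i = \alpha_i r + \beta_i r'$ with nonnegative coefficients, and the remaining conditions are $\alpha_1+\beta_1 = \ld$ and $\alpha_2+\beta_2 = \ld r(2)$. Since $r(2)>0$, the cone $K(Z,Y)$ is the cone over a product of two segments.
\end{proof}

\begin{lem} \label{lem: transfer}
Let $T$ and $A$ be configurations such that $L_A$ is not simplicial, and let $k \ge 2j$. Then
$$
f(L_T \ot S^{\ot j}) \le f(L_T \ot L_A^{\ot k}).
$$
Moreover, if $q \in K_T$ is a slice of a function spanning an extreme ray of $K_{T \times \Sq^j}$, then $q$ is a slice of a function spanning an extreme ray of $K_{T \times A^k}$.
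\end{lem}

\begin{proof}
A half-line is a minor of $L_A$, so Lemmas \ref{lem: tensor face} and \ref{lem: square} show that $S^{\ot j}$ is a minor $F_2/F_1$ of $L_A^{\ot k}$. For $\eta \in \Sq^j$, the vector $v_\eta$ spans an extreme ray of $S^{\ot j}$. Hence it is a positive multiple of the image of some $v_{\eta'} \in F_2$ with $\eta' \in A^k$. Now apply Lemma \ref{lem: lifting} to the minor $(L_T \ot F_2)/(L_T \ot F_1)$ and rescale.
\end{proof}

\section{Counting the vertices of order intervals: polygons in a tensor power} \label{Sec3}

This section proves \eqref{eq: intervals} for every non-simplicial cone.

\begin{prop} \label{prop: intervals}
Let $L$ be a non-simplicial cone of dimension $D$. Then there is $c>0$ such that $\log \tau(L^{\ot m}) \ge cmD^m$ for all sufficiently large $m$.
\end{prop}

Near the origin, the polytope $[0,q]$ coincides with $M^*$. It has an edge along each extreme ray of $M^*$, so
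\begin{equation} \label{eq: tau f}
\tau(M) \ge f(M).
\end{equation}
The advantage of $\tau$ over $f$ is the following inequality, which is a version of the deformed product construction of Amenta and Ziegler \cite{AZ99}. We put $\tau(0)=1$.

\begin{lem} \label{lem: split}
If $F$ is a face of a cone $M$, then $\tau(M) \ge \tau(F)\, \tau(M/F)$.
\end{lem}

\begin{proof}
Let $q_0$ and $q_1$ attain $\tau(F)$ and $\tau(M/F)$. Regard $q_1$ as a functional on $M$ vanishing on $F$, and let $\tilde q_0$ be a linear extension of $q_0$. For large $\ld$, the functional $q = \tilde q_0 + \ld q_1$ is an interior point of $M^*$. Restriction to $F$ maps $[0,q]$ into $[0,q_0]$, and the preimages of the vertices of $[0,q_0]$ are disjoint faces of $[0,q]$.

Let $y$ be a vertex of $[0,q_0]$ with a linear extension $\tilde y$. Its preimage consists of the functionals $\tilde y + \ld z$ such that $z$ vanishes on $F$ and
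$$
-\ld^{-1}\tilde y(v) \le z(v) \le q_1(v) + \ld^{-1}(\tilde q_0(v) - \tilde y(v))
$$
for each of the finitely many generators $v \notin F$ of $M$. In the limit $\ld \to \infty$, these inequalities define $[0,q_1]$, and $q_1/2$ satisfies all of them strictly. So the polytope of solutions $z$ converges to $[0,q_1]$ in the Hausdorff metric. Each vertex of $[0,q_1]$ is the unique maximizer of a linear function, and hence is a limit of vertices of these polytopes. Thus each preimage has at least $\tau(M/F)$ vertices when $\ld$ is large.
\end{proof}

A \textit{decomposition} of $M$ is a list of cones obtained from the list $(M)$ by repeatedly replacing a member $M'$ by $F$ and $M'/F$, where $F$ is a face of $M'$. If $(M_i)$ is a decomposition of $M$, then
\begin{equation} \label{eq: additive}
\dim M = \sum_i \dim M_i \quad\text{and}\quad \log \tau(M) \ge \sum_i \log \tau(M_i).
\end{equation}
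By Lemma \ref{lem: tensor face}, decompositions $(M_i)$ of $M$ and $(M'_j)$ of $M'$ give a decomposition $(M_i \ot M'_j)$ of $M \ot M'$. Every cone $R$ decomposes into half-lines, so
\begin{equation} \label{eq: copies}
\log \tau(M \ot R) \ge \dim R \cdot \log \tau(M).
\end{equation}

The next lemma removes one factor from a cone which is only close to a tensor product. Let $E$ be a cone of dimension $d$ with a maximal chain of faces $0 = F_0 \subset F_1 \subset \cdots \subset F_d=E$. For each $\ell \in [d]$, let $\psi_\ell$ be a linear functional on the span of $E$ whose restriction to $F_\ell$ is nonnegative and exposes $F_{\ell-1}$.

\begin{lem} \label{lem: contraction}
Let $R_- \subseteq R_+$ be cones with the same span, and let $M$ be a cone such that $E \ot R_- \subseteq M \subseteq E \ot R_+$. Then the cones
$$
M_\ell := (\psi_\ell \ot \id)\big(M \cap (F_\ell \ot R_+)\big) \qquad (\ell \in [d])
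$$
form a decomposition of $M$, and $R_- \subseteq M_\ell \subseteq R_+$ for each $\ell$.
\end{lem}

\begin{proof}
By Lemma \ref{lem: tensor face}, the cones $M \cap (F_\ell \ot R_+)$ form a chain of faces of $M$. The $\ell$-th of them contains $F_\ell \ot R_-$, so it has the same span as $F_\ell \ot R_+$. The kernel of $\psi_\ell \ot \id$ on this span is the span of the previous face.
\end{proof}

We say that $M_\ell$ is obtained by \textit{contracting} the factor $E$ at \textit{level} $\ell$. If $M$ is generated by a set $\Gamma$, then $M_\ell$ is generated by the images of the elements of $\Gamma \cap (F_\ell \ot R_+)$, and we say that these elements \textit{survive} the contraction. At the top level $\ell=d$, every element survives.

In the rest of this section, we use the coordinates $S = \{ (x_0,x_1,x_2) \in \bR^3 : |x_1|, |x_2| \le 2x_0 \}$ and regard $S \ot S^*$ as a cone of $3 \times 3$ matrices. The facet in the first part of the next lemma is the Clauser--Horne--Shimony--Holt facet of $\cL_2$ (cf. \cite{Fin82, Fri12}).

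\begin{lem} \label{lem: matrices}
\begin{enumerate}
\item The evaluation $\xi \ot v \mapsto \xi(v)$ exposes a facet of $S^* \ot S$.
\item There are rational matrices $B_0, B_1$ in the interior of $S \ot S^*$ with the following property. For every nonzero $p \in S$ and $H \ge 2$, the vectors $B_{b_1} \cdots B_{b_H} p$ $(b \in \{0,1\}^H)$ generate the cone over a polygon with $2^H$ vertices.
\end{enumerate}
\end{lem}

\begin{proof}
The evaluation is nonnegative on $S^* \ot S$. Suppose that a matrix $B$ satisfies $\xi(Bv)=0$ for all $\xi \in S^*$ and $v \in S$ with $\xi(v)=0$. Each extreme ray of $S$ lies in two facets, so it consists of eigenvectors of $B$. Any three of the four extreme rays are linearly independent, so $B$ is a scalar. Hence the exposed face spans a hyperplane, which proves (1).

For (2), let
$$
B_b = \begin{pmatrix} 1 & 0 & 0 \\ b & \dt & 0 \\ b & 2b\dt & \dt^2 \end{pmatrix} \qquad (b \in \{0,1\}).
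$$
For $\dt=0$, this is the tensor product of the interior point $(1,b,b)$ of $S$ and the interior point $x_0$ of $S^*$. So we can fix a rational $\dt \in (0,1/2)$ for which both matrices are interior points. We may assume that $p=(1,p_1,p_2)$. On the plane $x_0=1$, which is invariant, each $B_b$ multiplies $x_2-x_1^2$ by $\dt^2$. Therefore all the points $B_{b_1} \cdots B_{b_H} p$ lie on the parabola $x_2 = x_1^2 + \dt^{2H}(p_2-p_1^2)$. Their coordinates $x_1 = \sum_{i=1}^H b_i \dt^{i-1} + \dt^H p_1$ are distinct.
\end{proof}

We now define an auxiliary cone $G$. Let $O_+ = \bR_{\ge 0}^2$ with standard generators $e_0, e_1$, and let $O_-$ be generated by $(2,1)$ and $(1,2)$. Put
$$
G_{\pm} = S \ot (S^* \ot O_{\pm})^{\ot 18}.
$$
We call the factor $S$ the \textit{head}, the $j$-th factor $S^*$ the $j$-th \textit{tail}, and the $j$-th factor $O_\pm$ the $j$-th \textit{switch}. Fix rational generators of the extreme rays of $S$ and $S^*$.
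\begin{itemize}
\item An \textit{ordinary generator} is a tensor product of generators of the factors of $G_-$.
\item A \textit{special generator of type $j$} is obtained from an ordinary generator by putting $B_0$ or $B_1$ in place of the vectors in the head and the $j$-th tail, and $e_0$ or $e_1$ in place of the vector in the $j$-th switch.
\end{itemize}
Let $G$ be generated by all ordinary and special generators. It is a rational cone, and $G_- \subseteq G \subseteq G_+$.

We decompose $G^{\ot r}$ by applying Lemma \ref{lem: contraction} repeatedly. At each stage, $R_\pm$ is the product of the remaining factors of $G_\pm^{\ot r}$. For $E = S^* \ot S$, we use a chain such that $\psi_9$ is the evaluation; this is possible by Lemma \ref{lem: matrices}(1). For $E=S^*$, we use any chain, so $\psi_3$ is the evaluation at a nonzero vector $p \in S$.

The pieces in Lemma \ref{lem: contraction} have equal dimensions, so it is convenient to choose each level uniformly at random. Contracting a tail with a head at level $9$ multiplies the corresponding matrices, but this happens only with probability $1/9$, much as in entanglement percolation \cite{ACL07}. To obtain a long product, we use depth-first search in the manner of Krivelevich and Sudakov \cite{KS13}. Start with an empty stack, and do the following for $i=1, \ldots, r$.
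\begin{enumerate}
\item If the stack is empty, push the $i$-th copy of $G$. Otherwise, contract the factor $S^* \ot S$ formed by the first unused tail of the top copy and the head of the $i$-th copy. Push the $i$-th copy if the level is $9$.
\item As long as the stack is nonempty and its top copy has no unused tail, remove that copy from the stack.
\end{enumerate}
Let $i_1, \ldots, i_H$ be the final stack, from bottom to top. If $H \ge 2$, finally contract the first unused tail of the copy $i_H$ by itself. We call the outcome \textit{good} if $H \ge 2$ and this last level is $3$.

The cones $M$ arising from all the outcomes form a decomposition of $G^{\ot r}$, and the probability of an outcome is $\dim M / (\dim G)^r$. Each step pushes a copy with probability at least $1/9$. Each step uses at most one tail, so at most $r/18$ copies are removed. Thus $\bE(H) \ge r/18$, and
\begin{equation} \label{eq: height}
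\bE(H \cdot 1_{\mathrm{good}}) \ge \frac{1}{3} \left( \frac{r}{18}-1 \right).
\end{equation}

\begin{lem} \label{lem: polygon}
The cone $M$ of a good outcome has a face $Q \ot R$, where $Q$ is the cone over a polygon with $2^H$ vertices and $\dim R = \frac{1}{6} \dim M$.
\end{lem}

\begin{proof}
For $s<H$, the head of the copy $i_{s+1}$ was contracted at level $9$ with a tail of the copy $i_s$; let $j_s$ be the index of that tail. Let $j_H$ be the index of the tail used in the last contraction. We call these $H$ contractions the \textit{path contractions}, and we call the $j_s$-th switch of the copy $i_s$ a \textit{path switch}. The head of the copy $i_1$ was not contracted. Listing this head first and the path switches next, we have
$$
S \ot O_-^{\ot H} \ot R_- \subseteq M \subseteq S \ot O_+^{\ot H} \ot R_+,
$$
where $R_\pm$ is the product of the other remaining factors. The cone $O_+^{\ot H}$ is an orthant whose coordinates are indexed by $\{0,1\}^H$. Let $O_{\ev}$ be its face supported on the words with an even number of ones, and consider the face
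$$
M' := M \cap (S \ot O_{\ev} \ot R_+)
$$
of $M$. Let $\Psi$ be the composition of all the maps $\psi_\ell \ot \id$ which were used. Then $M'$ is generated by the nonzero vectors $\Psi(g) \in M'$, where $g = g_1 \ot \cdots \ot g_r$ is a product of generators of $G$ which survives every contraction.

Consider such a $g$. Each switch carries a single vector of $g$. If the vector in some path switch had two positive coordinates, then the support of $\Psi(g)$ would meet words of both parities. So every path switch carries $e_0$ or $e_1$. This forces $g_{i_s}$ to be a special generator of type $j_s$, say with the matrix $B_{b_s}$. The path contractions multiply these matrices, and no other contraction involves them. Therefore
\begin{equation} \label{eq: image}
\Psi(g) = (B_{b_1} \cdots B_{b_H} p) \ot y,
\end{equation}
where $y \in O_{\ev} \ot R_+$ does not depend on $b_1, \ldots, b_H$.

We claim that every $g'$ obtained from $g$ by changing $b_1, \ldots, b_H$ also survives. Since $B_0$ and $B_1$ are interior points, there is $\ld \ge 1$ such that $\ld B_0 - B_1$ and $\ld B_1 - B_0$ lie in $S \ot S^*$. Hence $\ld^H g = g' + g''$ with $g', g'' \in G_+^{\ot r}$. At the first contraction, $g$ lies in the relevant face of $G_+^{\ot r}$, so $g'$ and $g''$ lie in it too. Their images lie in the product of the remaining factors of $G_+^{\ot r}$, and we can repeat the argument at each contraction. This proves the claim. It follows that $M' = Q \ot R$, where $Q$ is the cone in Lemma \ref{lem: matrices}(2) and $R$ is generated by the vectors $y$ in \eqref{eq: image}.

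It remains to find $\dim R$. Take $g_{i_s}$ special of type $j_s$ for each $s$, and take all the other $g_i$ ordinary. Each contraction outside the path acts on a tail and a head which carry single vectors. If its level is $\ell$, choose these vectors so that their tensor product lies in $F_\ell \setminus F_{\ell-1}$. This is possible because $F_\ell$ is generated by such products. The path contractions are at the top level, so $g$ survives however we choose the vectors in the remaining factors. Thus $R \supseteq O_{\ev} \ot R_-$, and $\dim R = 2^{H-1} \dim R_+$. On the other hand, $\dim M = 3 \cdot 2^H \dim R_+$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: intervals}]
For a good outcome, Lemmas \ref{lem: split} and \ref{lem: polygon} together with \eqref{eq: tau f} and \eqref{eq: copies} give $\log \tau(M) \ge \frac{H}{6} \dim M$. By \eqref{eq: additive} and \eqref{eq: height}, for every $r \ge 0$ we have
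\begin{equation} \label{eq: G}
\log \tau(G^{\ot r}) \ge \frac{(\dim G)^r}{18} \left( \frac{r}{18}-1 \right).
\end{equation}

By Corollary \ref{cor: universal} below, the rational cone $G$ is a minor of a tensor power of $S$. By Lemma \ref{lem: square}, it is a minor of $L^{\ot k_0}$ for some $k_0$. So $L^{\ot k_0}$ decomposes into one copy of $G$ and some half-lines. Let $\theta = \dim G/D^{k_0}$ and $s = \lfloor m/k_0 \rfloor$. Use this decomposition on $s$ groups of $k_0$ factors of $L^{\ot m}$, and decompose the other factors into half-lines. We obtain a decomposition of $L^{\ot m}$ into cones of the form $G^{\ot r}$, in which the copies of $G^{\ot r}$ have total dimension $\binom{s}{r} \theta^r (1-\theta)^{s-r} D^m$. Summing \eqref{eq: G} over these cones, we conclude that
\begin{equation*}
\log \tau(L^{\ot m}) \ge \frac{D^m}{18} \left( \frac{\theta \lfloor m/k_0 \rfloor}{18}-1 \right). \qedhere
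\end{equation*}
\end{proof}

\section{From intervals to facets: imposing linear conditions} \label{Sec4}

In this section, we show that $N$ linear conditions on elements of $K_T$ can be imposed at the cost of $O(\log N)$ additional factors $S$. The cost does not depend on $T$.

\begin{defn}
A \textit{program} of size $N$ over a configuration $T$ consists of at most $N$ variables $x_1, x_2, \ldots \in K_T$ and at most $N$ conditions of the following two types:
\begin{enumerate}
\item[(i)] $x_a=0$ on a subset $Y \subseteq T$;
\item[(ii)] $x_a+x_b=x_c$ on a closed subset $Z \subseteq T$.
\end{enumerate}
The tuples satisfying all the conditions form its \textit{solution cone}.
\end{defn}

By using a variable which vanishes on $T$, we can also require that $x_a=x_c$ on a closed set.

\begin{prop} \label{prop: program}
The solution cone of a program of size $N$ over $T$ is isomorphic to the cone of a pattern in $T \times \Sq^j$ for some $j \le 2\log N+7$. Under this isomorphism, each variable is the slice at a fixed point of $\Sq^j$.
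\end{prop}

The proof rests on the following gluing operation.

\begin{lem} \label{lem: glue}
Let $(Z_0,Y_0)$ and $(Z_1,Y_1)$ be patterns in $T$, and let $Z \subseteq Z_0 \cap Z_1$ be closed. Then there is a pattern in $T \times \Sq$ whose cone is mapped isomorphically onto
$$
\{ (x_0,x_1) \in K(Z_0,Y_0) \times K(Z_1,Y_1) : x_0=x_1 \text{ on } Z \}
$$
by restriction to $Z_0 \times \{0\}$ and $Z_1 \times \{1\}$.
\end{lem}

\begin{proof}
The space $W_{T \times \Sq}$ consists of the quadruples $(x_0,x_1,x_2,x_3) \in W_T^4$ with $x_0+x_2=x_1+x_3$. Define
\begin{align*}
Z' &= (Z_0 \times \{0\}) \cup (Z_1 \times \{1\}) \cup (Z \times \{2,3\}), \\
Y' &= (Y_0 \times \{0\}) \cup (Y_1 \times \{1\}) \cup (Z \times \{2,3\}).
\end{align*}
For large $\ld$, the quadruple $(g_{Z_0},\, g_{Z_1},\, \ld g_Z,\, \ld g_Z + g_{Z_0} - g_{Z_1})$ is nonnegative with zero set $Z'$. So $(Z',Y')$ is a pattern. The conditions $x_2=x_3=0$ on $Z$ imply $x_0=x_1$ on $Z$. Conversely, if $x_0, x_1 \in W_T$ agree on $Z$, then $(x_0,x_1,0,x_0-x_1)$ vanishes on $Z \times \{2,3\}$.
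\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: program}]
Let $\ell = \lceil \log 2N \rceil$. Assign distinct labels in $\{0,1\}^\ell$ to the variables and to the conditions of type (ii), and let $s_a$ be the label of $x_a$. The set $\{0,1\}^\ell \subseteq \Sq^\ell$ is closed and its vectors are linearly independent. Let
$$
\Sigma = T \times \{0,1\}^\ell \times \Sq.
$$
An element of $K(\Sigma, T \times \{0,1\}^\ell \times \{3\})$ is an arbitrary family of slices $x_{s,i} \in K_T$, indexed by $s \in \{0,1\}^\ell$ and $i \in \{0,1,2\}$, such that $x_{s,1} = x_{s,0}+x_{s,2}$. We interpret $x_{s_a,1}$ as the variable $x_a$. Enlarge the vanishing set so that $x_{s_a,0}=0$ for every $a$, the slices with unused labels are zero, and the conditions of type (i) hold. Denote the resulting pattern by $(\Sigma, Y)$.

For each condition ``$x_a+x_b=x_c$ on $Z$'' with label $s$, consider the three equalities
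$$
x_{s,0}=x_{s_a,1} \text{ on } T, \qquad x_{s,2}=x_{s_b,1} \text{ on } T, \qquad x_{s,1}=x_{s_c,1} \text{ on } Z.
$$
There are at most $3N$ equalities in total, and they cut out a copy of the solution cone in $K(\Sigma,Y)$. If there are none, we are done.

First we impose a single equality. It says that the slices at two points $\eta, \eta' \in \Sq^{\ell+1}$ agree on a closed set $Z \subseteq T$. Both points lie in a set $\Omega$ which is either $\{0,1\}^\ell \times \{0,1\}$ or $\{0,1\}^\ell \times \{1,2\}$. So $\{\eta,\eta'\}$ is closed by Lemma \ref{lem: closed}. The functions in $W_{\Sq}$ supported on two adjacent vertices are the multiples of their indicator function. Hence the pattern
$$
\big( Z \times \Sq^{\ell+1},\ Z \times (\Sq^{\ell+1} \setminus \Omega) \big)
$$
has the cone $\{ y \ot 1_\Omega : y \in K(Z,\emptyset) \}$. Glue it to $(\Sigma,Y)$ along $Z \times \{\eta,\eta'\}$ by Lemma \ref{lem: glue}. We get a pattern in $T \times \Sq^{\ell+2}$ whose cone is identified, by restriction to $\Sigma \times \{0\}$, with the subcone of $K(\Sigma,Y)$ defined by the equality.

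Now list these patterns, with repetitions so that their number is $2^{\lceil \log 3N \rceil}$. Glue them in pairs along $\Sigma \times \{0\}$, glue the results in pairs along $\Sigma \times \{0\}^2$, and so on. Each round adds one factor $\Sq$ and intersects the corresponding subcones of $K(\Sigma,Y)$. The last pattern has the required property, with $j = \ell+2+\lceil \log 3N \rceil \le 2 \log N+7$.
\end{proof}

The following consequence was used in Section \ref{Sec3}. It is analogous to the universality theorem of De Loera and Onn \cite{DO06} for transportation polytopes.

\begin{cor} \label{cor: universal}
Every rational cone $G$ is a minor of $S^{\ot j}$ for some $j$.
\end{cor}

\begin{proof}
Evaluation at rational generators of $G$ identifies $G^*$ with $\{ y \in \bR_{\ge 0}^p : By=0 \}$ for an integral matrix $B$. Write each equation as an equality between two sums of variables, with repetitions allowed, and introduce a new variable for each partial sum. This presents $G^*$ as the solution cone of a program over the one-point configuration. By Proposition \ref{prop: program}, it is the dual of a minor of some $S^{\ot j}$.
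\end{proof}

\section{From intervals to facets: fixing and copying the endpoint} \label{Sec5}

In this section, $P$ is a polytope of dimension $D-1 \ge 2$ which is not a join. Let $A$ be its vertex set, with the vectors $v_a=(1,a)$, and let $L=L_A$. Then $L$ is not simplicial, and every one-point subset of $A^k$ is closed. Our aim is to prove \eqref{eq: reduction}.

\begin{prop} \label{prop: reduction}
There is a positive integer $C$ such that for all $m \ge 1$ and $k \ge Cm$,
$$
\log f(L^{\ot (m+k+C)}) \ge 2^{1-D} D^k \log \tau(L^{\ot m}).
$$
\end{prop}

We need some large closed subsets of $A^k$. They are produced by a parity argument.

\begin{lem} \label{lem: parity}
Let $h \in W_A$ be nonnegative on a subset $A' \subseteq A$. Let $F = \{ b \in A' : h(b)=0 \}$ and $a \in A' \setminus F$. Let $X \subseteq (A')^k$ be closed in $A^k$, and divide $X \cap (F \cup \{a\})^k$ into $X_{\ev}$ and $X_{\od}$ according to the parity of the number of entries equal to $a$. Then $X_{\ev}$ and $X_{\od}$ are closed.
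\end{lem}

\begin{proof}
Let $g \in K_A$ have zero set $\{a\}$. The function
$$
x(t) = \sum_{\substack{J \subseteq [k] \\ |J| \text{ odd}}} \ \prod_{j \in J} h(t_j) \prod_{j \notin J} g(t_j)
$$
lies in $W_{A^k}$ and is nonnegative on $X$. Let $t \in X$. At each entry of $t$, at least one of $g$ and $h$ is positive. If some entry is not in $F \cup \{a\}$, then both are positive there, so $x(t)>0$. Otherwise, the only $J$ giving a nonzero product is $\{ j : t_j=a \}$. So the zero set of $x$ in $X$ is $X_{\ev}$, which is closed by Lemma \ref{lem: closed}. For $X_{\od}$, we sum over the sets $J$ of even size.
\end{proof}

\begin{lem} \label{lem: simplex}
For every $k \ge 1$, there is a closed set $X \subseteq A^k$ with $|X| \ge 2^{1-D}D^k$ whose vectors are linearly independent.
\end{lem}

\begin{proof}
Take a maximal chain $0=F_0 \subset \cdots \subset F_D=L$ of faces, and choose $a_i \in A$ with $v_{a_i} \in F_i \setminus F_{i-1}$. Let
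$$
A_i = \{ a \in A : v_a \in F_i \} \cup \{ a_{i+1}, \ldots, a_D \}.
$$
Then $A_D=A$, and the vectors of $A_1 = \{a_1, \ldots, a_D\}$ form a basis. We construct closed sets $X_i \subseteq A_i^k$ such that $|X_i \cap A_1^k| \ge 2^{i-D}D^k$, starting from $X_D=A^k$.

Suppose that $X_i$ is given and $i \ge 2$. The vectors of $a_{i+1}, \ldots, a_D$ are independent modulo the span of $F_i$. So a functional exposing $F_{i-1}$ in $F_i$ extends to some $h \in W_A$ vanishing at $a_{i+1}, \ldots, a_D$. It is nonnegative on $A_i$, and its zero set in $A_i$ is $A_{i-1} \setminus \{a_i\}$. By Lemma \ref{lem: parity} with $a=a_i$, the set $X_i \cap A_{i-1}^k$ is a union of two closed sets. One of them contains at least half of $X_i \cap A_1^k$, and we take it as $X_{i-1}$. Finally, let $X=X_1$.
\end{proof}

The next lemma copies one element of $K_T$ to all the slices of $T \times A^k$ by a bounded number of conditions. Only here do we need more about $P$ than that it is not a simplex.

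\begin{lem} \label{lem: copy}
There are a strictly positive function $u \in K_A$ and an integer $N_0$, depending only on $P$, with the following property. For every configuration $T$ and $k \ge 1$, there is a program of size $N_0$ over $T \times A^k$ with a variable $U$ whose set of values on the solution cone is $\{ y \ot u^{\ot k} : y \in K_T \}$.
\end{lem}

\begin{proof}
Call a nonzero $g \in K_A$ \textit{admissible} if the conclusion holds with $g$ in place of $u$, for some $N_0$. If $g$ spans an extreme ray of $K_A$, then it is admissible. Indeed, the functions in $W_A$ which vanish on the zero set of $g$ are the multiples of $g$, so it suffices to require that $U$ vanishes wherever $g^{\ot k}$ does.

Let $g$ be admissible with support $A_+ \neq A$. We construct an admissible function with a larger support. The extreme rays of $K_A$ span $W_A$. If each of them were supported in $A_+$ or in $A \setminus A_+$, then the vectors of these two sets would span complementary subspaces, and $P$ would be a join. So there are a function $h$ spanning an extreme ray of $K_A$ and vertices $a \in A_+$, $b \notin A_+$ such that $h(a), h(b)>0$. Let $F$ be the zero set of $h$, which is the vertex set of a facet. For $c \in \{a,b\}$, define a reflection of $W_A$ by
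$$
\sigma_c(w) = w - \frac{2w(c)}{h(c)}\, h.
$$
It preserves the values on $F$ and negates the value at $c$. Since $\sigma_b(g)=g$ and $\sigma_b(h)=-h$, we have
$$
g' := \sigma_b \sigma_a(g) = g + \frac{2g(a)}{h(a)}\, h.
$$
So $g'$ lies in $K_A$, and its support contains $A_+ \cup \{b\}$.

We show that $g'$ is admissible. By Lemma \ref{lem: parity}, the two parity classes $X^c_{\ev}$ and $X^c_{\od}$ of $(F \cup \{c\})^k$ are closed. The vectors of $F \cup \{c\}$ span the whole space. Hence, for $x, z \in W_{T \times A^k}$, we have $z = (\id \ot \sigma_c^{\ot k})(x)$ if and only if $z=x$ on $T \times X^c_{\ev}$ and $z=-x$ on $T \times X^c_{\od}$. Add to the program for $g$ three variables $z_+, z_-, U'$ and the four conditions
\begin{align*}
z_- + U &= z_+ \text{ on } T \times X^a_{\ev}, & z_+ + U &= z_- \text{ on } T \times X^a_{\od}, \\
z_- + U' &= z_+ \text{ on } T \times X^b_{\ev}, & z_+ + U' &= z_- \text{ on } T \times X^b_{\od}.
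\end{align*}
They say that $(\id \ot \sigma_a^{\ot k})(U) = z_+ - z_- = (\id \ot \sigma_b^{\ot k})(U')$. If $U = y \ot g^{\ot k}$, this forces $U' = y \ot (g')^{\ot k}$. Every $y \in K_T$ occurs, because every element of $W_{T \times A^k}$ is a difference of two nonnegative elements. After fewer than $|A|$ such steps, we reach a strictly positive admissible function.
\end{proof}

Next we show that an optimal endpoint $q$ can be read off from an extreme ray. Although $[0,q]$ has a very large number of vertices, a suitable $q$ is determined by only $O(D^m)$ of them.

\begin{lem} \label{lem: rigid}
There is a constant $C_0$ with the following property. For all $m \ge 1$ and $k \ge C_0m$, there is a strictly positive $q \in K_{A^m}$ such that $[0,q]$ has $\tau(L^{\ot m})$ vertices and $q$ is a slice of a function spanning an extreme ray of $K_{A^m \times A^k}$.
\end{lem}

\begin{proof}
Write $\tau = \tau(L^{\ot m})$, $d=D^m$ and $w = u^{\ot m}$, where $u$ is given by Lemma \ref{lem: copy}. Let $q_0$ attain $\tau$, and let $x_1, \ldots, x_\tau$ be the vertices of $[0,q_0]$. Let $Y_i$ and $Y_i'$ be the zero sets of $x_i$ and $q_0-x_i$. These two sets are disjoint, and the vectors of $Y_i \cup Y_i'$ span the whole space. The pairs $(Y_i,Y_i')$ are distinct.

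Let $V_i$ be the space of $q \in W_{A^m}$ which can be written as
\begin{equation} \label{eq: Vi}
q = y_i+y_i', \qquad y_i=0 \text{ on } Y_i, \qquad y_i'=0 \text{ on } Y_i'
\end{equation}
with $y_i, y_i' \in W_{A^m}$. By the spanning property, $y_i$ and $y_i'$ are uniquely determined linear functions of $q \in V_i$. In $V = \bigcap_i V_i$, consider the polyhedron
$$
\Pi = \{ q \in V : y_i \ge w \text{ outside } Y_i \text{ and } y_i' \ge w \text{ outside } Y_i' \text{ for every } i \}.
$$
It contains a large multiple of $q_0$. Every $q \in \Pi$ satisfies $q \ge w$, so $\Pi$ contains no line and has a vertex $q_*$. At $q=q_*$, the functions $y_i$ and $y_i'$ are nonnegative and have zero sets exactly $Y_i$ and $Y_i'$. So $y_1, \ldots, y_\tau$ are distinct vertices of $[0,q_*]$.

The space $V$ is the intersection of at most $d$ of the spaces $V_i$. Within $V$, the point $q_*$ is the unique solution of at most $d$ equations of the form $y_i(t)=w(t)$ or $y_i'(t)=w(t)$. Let $I$ be the set of at most $2d$ indices $i$ which occur in these two statements. Consider the following program over $A^m$.
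\begin{itemize}
\item Take the program of Lemma \ref{lem: copy} for the one-point configuration and the exponent $m$, so that $U = \ld w$ with $\ld \ge 0$.
\item Add variables $q$ and $y_i, y_i'$ $(i \in I)$, with the conditions \eqref{eq: Vi} for $i \in I$.
\item For each of the chosen equations, require that $y_i=U$ (respectively $y_i'=U$) on the closed set $\{t\}$.
\end{itemize}
Its size is $O(D^m)$. Every solution satisfies $q = \ld q_*$, and there is a solution with $\ld=1$. Hence some extreme ray of the solution cone contains a point with $q=q_*$. By Proposition \ref{prop: program} and Lemma \ref{lem: lifting}, the function $q_*$ is a slice of a function spanning an extreme ray of $K_{A^m \times \Sq^j}$ for some $j=O(m)$. Lemma \ref{lem: transfer} gives the result for every $k \ge 2j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: reduction}]
Let $k \ge \max(C_0,1)m$. Let $q = \rho(\cdot,\eta)$ be given by Lemma \ref{lem: rigid}, where $\rho$ spans an extreme ray of $K_{A^m \times A^k}$ and $\eta \in A^k$. Let $X \subseteq A^k$ be given by Lemma \ref{lem: simplex}. Take the program of Lemma \ref{lem: copy} for $T=A^m$, and add variables $\rho', x, x'$ with the conditions
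$$
\rho'=0 \text{ on the zero set of } \rho, \qquad U=\rho' \text{ on } A^m \times \{\eta\}, \qquad x+x'=U \text{ on } A^m \times X.
$$
The size of this program is bounded in terms of $P$ alone.

The first condition says that $\rho'$ is a nonnegative multiple of $\rho$. The second one then says that $U = \ld q \ot u^{\ot k}$ with $\ld \ge 0$. Send a solution to $(\ld, (y_s)_{s \in X})$, where $y_s = x(\cdot,s)/u^{\ot k}(s)$. By the third condition, the image of this linear map is contained in
\begin{equation} \label{eq: product cone}
\{ (\ld, (y_s)_{s \in X}) : \ld \ge 0 \text{ and } y_s \in \ld \cdot [0,q] \text{ for every } s \in X \}.
\end{equation}
In fact the image is the whole cone \eqref{eq: product cone}. The vectors of $X$ are independent, so we can prescribe the slices of $x$ and $x'$ at the points of $X$ arbitrarily. Since $A^m \times X$ is closed, Lemma \ref{lem: closed} allows us to take $x$ and $x'$ nonnegative whenever these slices are nonnegative.

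The cone \eqref{eq: product cone} is the cone over $[0,q]^X$, so it has $\tau(L^{\ot m})^{|X|}$ extreme rays. The solution cone has at least as many. By Proposition \ref{prop: program} and Lemmas \ref{lem: lifting} and \ref{lem: transfer}, there is $j_0$ depending only on $P$ such that
$$
\tau(L^{\ot m})^{|X|} \le f(L^{\ot (m+k+C)})
$$
for every integer $C \ge 2j_0$. We take such a $C$ with $C \ge \max(C_0,1)$ and use $|X| \ge 2^{1-D}D^k$.
\end{proof}

\section{Growth of the number of facets of tensor powers} \label{Sec6}

We now combine Propositions \ref{prop: intervals} and \ref{prop: reduction}.

\begin{thm} \label{thm: main}
Let $P$ be a polytope which is not a simplex, and let $D-1$ be the largest dimension of a face of $P$ (possibly $P$ itself) which is not a join. Then there are constants $c_1, c_2>0$ such that for every $n \ge 1$,
$$
c_1 nD^n \le \log f(P^{\ot n}) \le c_2 nD^n.
$$
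\end{thm}

\begin{proof}
Let $N$ be the number of vertices of $P$. Write the cone over $P$ as $L_1 \oplus \cdots \oplus L_s$, where no $L_i$ is a direct sum of two nonzero cones. Each $L_i$ is a face, and every face is a direct sum of faces of the $L_i$. So $D = \max_i \dim L_i$. Since $P$ is not a simplex, we have $D \ge 3$.

The cone over $P^{\ot n}$ is the direct sum of the $s^n \le N^n$ cones $L_{i_1} \ot \cdots \ot L_{i_n}$, and $f$ is additive under direct sums. Each summand has dimension at most $D^n$ and at most $N^n$ extreme rays. Each of its facets is determined by at most $D^n-1$ extreme rays. Therefore
$$
f(P^{\ot n}) \le N^n \cdot N^{n(D^n-1)} = N^{nD^n}.
$$

For the lower bound, let $L$ be one of the $L_i$ of dimension $D$, so that $f(P^{\ot n}) \ge f(L^{\ot n})$. Let $c$ and $C$ be given by Propositions \ref{prop: intervals} and \ref{prop: reduction}. Put $m = \lfloor n/(C+2) \rfloor$ and $k=n-m-C$. For all sufficiently large $n$, we have $k \ge Cm$ and
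$$
\log f(L^{\ot n}) \ge 2^{1-D} D^k \cdot cmD^m = 2^{1-D} D^{-C} c \left\lfloor \frac{n}{C+2} \right\rfloor D^n.
$$
Since $f(P^{\ot n}) \ge 2$ for every $n$, the finitely many remaining $n$ are covered by decreasing $c_1$.
\end{proof}

\section{The number of tight Bell inequalities and extremal no-signaling boxes} \label{Sec7}

Fix $\mu, \kappa \ge 2$ and let $D = \mu(\kappa-1)+1$. The description of $\cL_n$ and $\cN_n$ by tensor products in the next proof is well known; see \cite{Fri12}.

\begin{thm} \label{thm: Bell}
The number of facets of $\cL_n$ and the number of vertices of $\cN_n$ are both $2^{\Theta(nD^n)}$.
\end{thm}

\begin{proof}
Let $W$ be the $D$-dimensional space of functions $p(a|x)$ on $[\kappa] \times [\mu]$ such that $\sum_a p(a|x)$ does not depend on $x$, and let $L$ be the cone of its nonnegative elements. Then $L$ is the cone over a product $P$ of $\mu$ simplices of dimension $\kappa-1$. The vertices of $P$ correspond to the functions $[\mu] \to [\kappa]$, so the cone over $\cL_n$ is $L^{\ot n}$. The cone over $\cN_n$ consists of the nonnegative elements of $W^{\ot n}$. Since $L^*$ is generated by the evaluations at the points of $[\kappa] \times [\mu]$, this cone is the dual of $(L^*)^{\ot n}$. Thus the two numbers are $f(L^{\ot n})$ and $f((L^*)^{\ot n})$.

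Every edge of $P$ lies in a quadrilateral face, because $\mu \ge 2$. In a join, an edge between the two factors lies in no quadrilateral face. So $L$ is not a direct sum of two nonzero cones, and hence neither is $L^*$. Theorem \ref{thm: main} applies to both cones with the parameter $D \ge 3$.
\end{proof}

The count shows that small coefficients and small denominators are exceptional.

\begin{cor}
There is $c>0$ such that the following hold for all sufficiently large $n$.
\begin{enumerate}
\item Up to relabeling the parties, measurements and outcomes, there are at least $2^{cnD^n}$ tight Bell inequalities and at least $2^{cnD^n}$ extremal no-signaling boxes.
\item Fix any basis of the space of affine functions on $\cL_n$. The proportion of facets of $\cL_n$ which can be defined with integer coefficients of absolute value at most $2^{cn}$ is at most $2^{-cnD^n}$.
\item The proportion of vertices of $\cN_n$ whose probabilities have a common denominator at most $2^{cn}$ is at most $2^{-cnD^n}$.
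\end{enumerate}
\end{cor}

\begin{proof}
By Theorem \ref{thm: Bell}, we can choose $c>0$ so that both numbers are at least $2^{3cnD^n}$. The group of relabelings has order $n!\,(\mu!\,(\kappa!)^\mu)^n = 2^{O(n \log n)}$, which gives (1). Let $B = 2^{cn}$. There are at most $(2B+1)^{D^n}$ coefficient vectors as in (2). An element of $W^{\ot n}$ is determined by a fixed set of $D^n$ of its values, so there are at most $B(B+1)^{D^n}$ boxes as in (3). Both quantities are at most $2^{2cnD^n}$ for large $n$.
\end{proof}

\end{document}
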